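\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Hilb}{\mathrm{Hilb}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}%
{-\baselineskip}{-0.5em}{\normalfont\normalsize\bfseries}}
\makeatother
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\point}{\par\smallskip\noindent
\refstepcounter{equation}(\theequation)\ }

\title{A short proof of Kley's criterion for rigid curves\\
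in $K$-trivial threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\addtocounter{section}{-1}
\maketitle

\begin{abstract}
Kley gave conditions under which an $\ell$-dimensional linear system,
on a surface through $n$ nodes of a $K$-trivial threefold, leaves
$\binom{n-2}{\ell}$ geometrically rigid curves, counted with
multiplicity, on a smoothing. We prove his theorem without the
Clemens--Kley description of the obstruction sheaf. Rigidity comes
from a dimension count at a single node, which may be smoothed at any
order. The number comes from one exact sequence on the universal curve.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):}
14C05, 14J32 (Primary); 14C17 (Secondary).

\smallskip
\noindent\textbf{Key words:} rigid curves, nodal threefolds, linear
systems, excess intersection.

\section{Introduction}

\subsection{Overview}
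Suppose that a nodal $K$-trivial threefold $X_0$ contains a surface
$S$, and that
\[
\begin{CD}
\cC @>{q}>> S\subset X_0\\
@VV{p}V @.\\
\Lambda @. {}
\end{CD}
\]
is the universal curve of a complete linear system
$\Lambda\cong\PP^\ell$ on $S$. Kley \cite[Theorem~1.1]{Kley} found
hypotheses under which the curves that survive in a smoothing $X_t$
form a non-empty finite scheme, and he computed its length. His proof
depends on the precise structure of the sheaf of obstructions on
$\Lambda$.

\medskip
\noindent\textbf{Question}\ \ \textsl{Can one show that the surviving
curves are rigid, and count them, without determining that sheaf?}

\subsection{Statements}
We show that one can. Theorem~\ref{thm:main} is Kley's theorem, under
his hypotheses, and its proof has two independent parts.

For rigidity (Lemma~\ref{lem:finite}), curves moving in $X_t$ would
sweep out a surface specializing to $S$. Near a smoothed node, $X_t$
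is $xz+yw=\varepsilon(t)$ and $S$ is $x=y=t=0$. The two equations
$z=w=0$ would then cut the total space of these surfaces, of dimension
at least three, down to a point. This is impossible.

For the length, only a class in the Grothendieck group of $\Lambda$ is
needed (Lemma~\ref{lem:class}). It is easy to find because the normal
sheaf of $\cC$ in $\Lambda\times X_0$ is a rank two vector bundle,
even over the nodes.

The proof in \cite{Kley} has three ingredients that disappear here.
The first is the theorem of Clemens and Kley \cite[Theorem~3.3]{CK}
presenting the obstruction sheaf as an extension; it is proved with
derived functors of $p_*\mathcal{H}om(-,\cO)$, a comparison of duality
maps and a spectral sequence. The second is a formula, taken from the
proof of that theorem, for the residues of the first-order obstruction.
The third is a perturbation lemma passing from first order to $X_t$.
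That route also requires $\varepsilon'(0)\ne0$ at some node, whereas
we need only $\varepsilon\not\equiv0$. An example in
\S\ref{sec:ci} shows the difference.

Knutsen \cite[Theorem~1.1]{Knutsen} later obtained smooth,
infinitesimally rigid curves under stronger hypotheses. His proof
follows Kley's and also rests on \cite[Theorem~3.3]{CK}. We do not
treat this refinement.

\subsection{Attributions}
Producing rigid curves from a surface in a nodal threefold is an idea
of Clemens \cite{Clemens}. The description of the Hilbert scheme of
$X_t$ as a zero scheme, and the use of excess intersection, follow
\cite{KleyCI,CK,Kley}. The sequence \eqref{eq:four}, and the idea that
duality for a rank two normal bundle produces $\Omega^1_\Lambda$, come
from \cite[\S\S2--3]{CK}; see also \cite[\S\S2--4]{Knutsen}. We prove
what we need of these. Kley too uses the fact that a curve in $\Lambda$
meets every hyperplane, but applies it to residues. Our dimension
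count adapts the classical proof that a plane in the threefold quadric
cone is not set-theoretically cut out by one equation.

\subsection{Conventions and Standard Facts}
We work over $\CC$. A surface is reduced, connected and of pure
dimension two, and may be singular. The members of our linear systems
are curves, that is, non-zero effective Cartier divisors; they may be
singular, non-reduced or disconnected. A curve is
\textsl{geometrically rigid} in $X$ if it is an isolated point,
possibly non-reduced, of $\Hilb^X$. We write $\Delta$ for a small disc
about $0\in\CC$. Besides basic dimension theory of analytic spaces
\cite{Fischer}, we use four general facts.

\point\label{f:hilb}\textsl{Hilbert schemes} \cite[I.2]{Kollar}.
The tangent space to $\Hilb^X$ at $C$ is $H^0(\cN_{C/X})$. If $C$ is a
local complete intersection in a smooth projective variety $P$ and
$H^1(\cN_{C/P})=0$, then $\Hilb^P$ is smooth at $C$. For a flat family
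of such $C$, the tangent bundle of $\Hilb^P$ pulls back to the direct
image of the normal bundle of the family.

\point\label{f:dual}\textsl{Base change and duality}
\cite[III.12]{Hartshorne}, \cite{Kleiman}.
Let $p$ be a flat projective family of local complete intersection
curves over a smooth variety, with relative dualizing sheaf $\omega_p$.
If $\cF$ is a vector bundle whose $h^0$ on the fibers is constant, then
$p_*\cF$ and $R^1p_*\cF$ are vector bundles, they commute with base
change, and $(R^1p_*\cF)^\vee\cong p_*(\cF^\vee\otimes\omega_p)$.

\point\label{f:node}\textsl{The Morse lemma with parameters.}
Any deformation over $\Delta$ of the germ $xz+yw=0$ is isomorphic to
$xz+yw=\varepsilon(t)$, with $\varepsilon$ holomorphic and
$\varepsilon(0)=0$, by an isomorphism of germs over $\Delta$ that is
the identity for $t=0$. It \textsl{smooths} the node exactly when
$\varepsilon\not\equiv0$.

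\point\label{f:number}\textsl{Conservation of number.}
Let $\cV$ be a vector bundle of rank $\dim\cH$ on a smooth variety
$\cH$, with sections $\sigma_t=\sigma_0+t\sigma$. Let $\Lambda$ be a
smooth complete connected component of the zero scheme $Z(\sigma_0)$,
and $U$ a relatively compact analytic open neighborhood of $\Lambda$
with $\overline U\cap Z(\sigma_0)=\Lambda$. For small $\Delta$ no
$\sigma_t$ has a zero on $\partial U$, so the schemes
$\Lambda_t=Z(\sigma_t)\cap U$ form a proper family over $\Delta$.
Whenever $\Lambda_t$ is finite,
\[
\operatorname{length}\Lambda_t
=\int_\Lambda c(\cV)\,c(\cT_\cH)^{-1}c(\cT_\Lambda).
\]
Indeed, the localized top Chern class of $\sigma_0+t\sigma$ on
$\cH\times\mathbf{A}^1$ is represented by a $1$-cycle on the zero
scheme, and specializes to that of each $\sigma_t$
\cite[Proposition~14.1(d)]{Fulton}. The part of this cycle in
$U\times\Delta$ is proper over $\Delta$. Its degree over $\Delta$ is
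the left side when computed at $t$, and the right side when computed
at $0$ \cite[Propositions~14.1(c) and~6.1(a)]{Fulton}.

\section{Following a linear system into a smoothing}

Fix a smooth projective variety $P$ of dimension $r$, a vector bundle
$\cE$ of rank $r-3$ on $P$, and a regular section $s_0$ of $\cE$ with
zero scheme $X_0$. Fix also a surface $S\subset X_0$ with
$H^1(\cO_S)=0$, and a complete linear system
$\Lambda=|\cL|\cong\PP^\ell$ of curves on $S$. Kley's hypotheses are
these.

\point\label{a:K}$\omega_{X_0}\cong\cO_{X_0}$.

\point\label{a:nodes}$X_0$ is smooth along $S$ except at ordinary
double points $\xi^1,\dots,\xi^n$, with $n\ge\ell+2$. No $\xi^i$ is a
singular point of $S$ or a base point of $\Lambda$.

\point\label{a:normal}Every $C\in\Lambda$ has $H^1(\cN_{C/P})=0$, and
the inclusion $H^0(\cN_{C/S})\subset H^0(\cN_{C/X_0})$ is an equality.

\point\label{a:smooth}For a section $s\in\Gamma(P,\cE)$, the family
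$X_t=Z(s_0+ts)$ smooths at least one of the nodes, say $\xi^1$.

\begin{theorem}[Kley]\label{thm:main}
Assume \eqref{a:K}--\eqref{a:smooth}, and let $U$ be a sufficiently
small analytic open neighborhood of $\Lambda$ in $\Hilb^P$. Then for
all sufficiently small $t\ne0$, the scheme
$\Lambda_t=\Hilb^{X_t}\cap U$ is finite of length $\binom{n-2}{\ell}$.
Its points are geometrically rigid curves in $X_t$ that are
deformations of members of $|\cL|$, and there is at least one.
\end{theorem}

\subsection{Proof}
We begin with coordinates at a node $\xi=\xi^i$. There $ds_0$ has rank
$r-4$, so locally $s_0=(u_1,\dots,u_{r-4},f)$ with the $u_j$ part of a
coordinate system. As $S$ is smooth at $\xi$, its ideal is $(u,x,y)$
for two further coordinates $x,y$. Now $f$ lies in this ideal, so after
changing the frame of $\cE$ we have
\begin{equation}\label{eq:local}
s_0=(u_1,\dots,u_{r-4},\,xz+yw),\qquad S=\{u=x=y=0\}
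\end{equation}
for some functions $z,w$. They vanish at $\xi$ because $X_0$ is
singular there. Since the double point is ordinary, $(u,x,y,z,w)$ is a
coordinate system on $P$.

Away from the nodes, $S$ is a divisor in a smooth threefold. Hence $S$,
and with it every $C\in\Lambda$, is a local complete intersection in
$P$. The map
\[
ds_0\colon\cN_{C/P}\longrightarrow\cE|_C
\]
has kernel $\cN_{C/X_0}$ and is onto away from the nodes. Its cokernel
therefore has finite support, and \eqref{a:normal} gives
$H^1(\cE|_C)=0$. By \eqref{f:hilb} and semicontinuity, $\Lambda$ has a
smooth connected Zariski open neighborhood $\cH\subset\Hilb^P$ on which
this vanishing persists. The spaces $H^0(\cE|_C)$ then form a vector
bundle $\cV$ on $\cH$, compatible with every base change. So the
section $\sigma_t$ of $\cV$ given by $C\mapsto(s_0+ts)|_C$ vanishes on
a family of curves exactly when that family lies in $X_t$. In other
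words,
\[
Z(\sigma_t)=\Hilb^{X_t}\cap\cH\quad\text{as schemes.}
\]

Since $H^1(\cO_S)=0$, the sequence
$0\to\cO_S\to\cL\to\cN_{C/S}\to0$ identifies $H^0(\cN_{C/S})$ with the
tangent space to $\Lambda$ at $C$. By \eqref{a:normal}, the proper
injective map $\Lambda\to Z(\sigma_0)$ is bijective on tangent spaces.
It is thus a closed embedding, and also an open one because $\Lambda$
is smooth. Take $U\subset\cH$ relatively compact with
$\overline U\cap Z(\sigma_0)=\Lambda$. As in \eqref{f:number}, the
$\Lambda_t$ form a proper family over a small disc $\Delta$, with
$\Lambda_0=\Lambda$.

By Lemma~\ref{lem:finite} below, $\Lambda_t$ is finite for small
$t\ne0$. Taking ranks in Lemma~\ref{lem:class} below gives
$\operatorname{rank}\cV=\dim\cH$, so \eqref{f:number} applies. If $h$
is the class of a hyperplane $D\subset\Lambda$, then
$c(\Omega^1_\Lambda)=(1-h)^{\ell+1}$ and $c(\cO_D)=(1-h)^{-1}$.
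Lemma~\ref{lem:class} now yields
\[
\operatorname{length}\Lambda_t
=\int_{\PP^\ell}(1-h)^{-(n-\ell-1)}=\binom{n-2}{\ell}>0.
\]
The points of $\Lambda_t$ are isolated in $\Hilb^{X_t}$ because $U$ is
open. Finally, the closure of $\bigcup_{t\ne0}\Lambda_t\times\{t\}$ is
one-dimensional and proper over $\Delta$. For small $\Delta$ it
consists of branches through points of $\Lambda$, so these curves are
deformations of members of $|\cL|$.\qed

\medskip
It remains to prove the two lemmas.

\begin{lemma}\label{lem:finite}
The scheme $\Lambda_t$ is finite for all sufficiently small $t\ne0$.
\end{lemma}

\subsection{Proof}
Let $T\subset U\times\Delta$ be the closure of
$\bigcup_{t\ne0}\Lambda_t\times\{t\}$. It is an analytic set, proper
over $\Delta$. Suppose that $\dim\Lambda_t>0$ for arbitrarily small
$t\ne0$. By semicontinuity of fiber dimension, the fiber
$T_0\subset\Lambda$ has positive dimension, and so meets every
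hyperplane. Passing through a point of $S$ is a linear condition on
$\Lambda$. Hence the curves in $T_0$ cover $S$.

By the proper mapping theorem,
\[
Y=\bigcup_{(C,t)\in T}C\times\{t\}\ \subset\ P\times\Delta
\]
is an analytic set. Its fibers satisfy $Y_t\subset X_t$ and $Y_0=S$ as
sets. The universal curve is flat, hence open, over $T$, and $T_0$ is
nowhere dense in $T$. So $S$ is nowhere dense in $Y$, and $Y$ has
dimension at least $3$ at $(\xi^1,0)$.

By \eqref{eq:local} and \eqref{f:node}, near this point the total space
of the family $X_t$ is
\[
xz+yw=\varepsilon(t),\qquad\text{with}\quad S=\{x=y=t=0\}.
\]
By \eqref{a:smooth}, $\varepsilon(t)\ne0$ for small $t\ne0$. A nearby
point of $Y$ with $z=w=0$ must therefore have $t=0$. It then lies in
$S$, so $x=y=0$ as well. Thus two functions have an isolated common
zero on a germ of dimension at least $3$, a contradiction.\qed

\begin{lemma}\label{lem:class}
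Let $D^i\subset\Lambda$ be the hyperplane of curves through $\xi^i$
(empty if $\ell=0$). In the Grothendieck group of $\Lambda$,
\[
[\cV|_\Lambda]-[\cT_\cH|_\Lambda]+[\cT_\Lambda]
=[\Omega^1_\Lambda]+\sum_{i=1}^n[\cO_{D^i}].
\]
\end{lemma}

\subsection{Proof}
Let $\cC\subset\Lambda\times S$ be the universal curve, with
projections $p$ and $q$, and let $\cM\subset\cN$ be its normal bundles
in $\Lambda\times S$ and $\Lambda\times P$. Since $H^1(\cO_S)=0$,
pushing forward $0\to\cO\to\cO(1)\boxtimes\cL\to\cM\to0$ gives the
Euler sequence, so $p_*\cM=\cT_\Lambda$. Let $\cK$ be the kernel of
$ds_0\colon\cN\to q^*\cE$. It contains $\cM$.

The map $ds_0$ is onto away from the fibers $q^{-1}(\xi^i)\cong D^i$.
As $\xi^i$ is not a base point, $q$ is a $\PP^{\ell-1}$-bundle over a
neighborhood of $\xi^i$ in $S$. Thus $\cC$ is smooth along
$q^{-1}(\xi^i)$, and this fiber is cut out by the regular sequence
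$z,w$. Take as local equations of $\cC$ in $\Lambda\times P$ the
functions $u,x,y$ and a lift of its equation in $\Lambda\times S$. By
\eqref{eq:local}, in the dual frame of $\cN$,
\[
ds_0=\begin{pmatrix}I_{r-4}&0&0&0\\0&z&w&0\end{pmatrix}.
\]
The kernel is free on $(0,w,-z,0)$ and $(0,0,0,1)$. The last coordinate
of our frame of $\cE$ at $\xi^i$ identifies the cokernel, along the
whole fiber, with $\cO_{q^{-1}(\xi^i)}$. So $\cK$ is a vector bundle of
rank two, and we have an exact sequence
\begin{equation}\label{eq:four}
0\longrightarrow\cK\longrightarrow\cN\longrightarrow q^*\cE
\longrightarrow\bigoplus_{i=1}^n\cO_{q^{-1}(\xi^i)}\longrightarrow0.
\end{equation}

Away from these fibers, adjunction and \eqref{a:K} give
\[
\det\cK\cong\det\cN\otimes q^*\det\cE^\vee
\cong\det\cN\otimes q^*\omega_P\cong\omega_p.
\]
The isomorphism extends across them, as they have codimension two and
lie in the smooth locus of $\cC$. Since $\cK$ has rank two,
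$\cK\cong\cK^\vee\otimes\omega_p$.

For $C\in\Lambda$, the inclusion of $\cN_{C/S}=\cM|_C$ in
$\cN_{C/X_0}$ factors as
\[
\cN_{C/S}\longrightarrow\cK|_C\longrightarrow\cN_{C/X_0}.
\]
The second map is injective away from the nodes. It is then injective
everywhere, because $\cK|_C$ is locally free and $C$ has no embedded
points. By \eqref{a:normal}, all three sheaves have the same
$\ell$-dimensional space of sections. Now \eqref{f:dual} gives
\[
p_*\cK=p_*\cM=\cT_\Lambda,\qquad
R^1p_*\cK\cong(p_*\cK)^\vee=\Omega^1_\Lambda.
\]

The bundles $\cN$ and $q^*\cE$ have no $H^1$ on the fibers of $p$, and
their direct images are $\cT_\cH|_\Lambda$ and $\cV|_\Lambda$. Applying
the additive map $[p_*]-[R^1p_*]$ to \eqref{eq:four} gives the
lemma.\qed

\subsection{Remark}
The theorem also covers deformations that are general in the Zariski
sense. First, if one section $s$ satisfies \eqref{a:smooth}, so does a
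general one. For the Morse lemma with parameter space $\Gamma(P,\cE)$
makes $\varepsilon$ a non-zero holomorphic germ at $s_0$, and such a
germ is non-zero on every line through $s_0$ outside its tangent cone.
Second, $X_t$ contains a geometrically rigid curve belonging to $\cH$
for all but finitely many $t\in\CC$. For the points of
$Z(\sigma_t)\subset\cH\times\mathbf{A}^1$ that are isolated in their
fibers form a Zariski open set, whose image in $\mathbf{A}^1$ is
constructible and contains a punctured disc.

\section{Complete intersections}\label{sec:ci}

Kley applied the criterion to K3 surfaces in complete intersection
Calabi--Yau threefolds \cite[Theorem~2.1]{Kley}. We make no claim about
that application. It verifies \eqref{a:normal} by means of
\cite[Theorem~3.5]{KleyCI}, whose proof has a gap, as Knutsen explains
in \cite[\S1]{Knutsen}. Existence theorems that avoid the gap are in
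\cite{Knutsen,Yu}. We close with a smoothing to which
Theorem~\ref{thm:main} applies although every first-order obstruction
vanishes.

\subsection{Example}
Let $S=\{x=y=0\}$ be a plane in $\PP^4$, let $\cL=\cO_S(1)$, and let
$s_0=xf+yg$ with $f,g$ general quartics. The singular points of $X_0$
on $S$ are the $16$ nodes $f=g=0$, no three of which are collinear.
A line $C\subset S$ has $H^1(\cN_{C/\PP^4})=0$. A section of
$\cN_{C/X_0}$ has components $\alpha,\beta\in H^0(\cO_C(1))$ normal to
$S$, with $\alpha f+\beta g=0$ on $C$. Unless $\alpha=\beta=0$, the
forms $f|_C$ and $g|_C$ would share a cubic factor, and $C$ would
contain three nodes. So \eqref{a:K}--\eqref{a:normal} hold.

Take $s=af+xk$, where $a$ is linear, $k$ is quartic and neither
vanishes at $\xi^1$. Then
\[
s_0+ts=(x+ta)(f+tk)+yg-t^2ak.
\]
Modulo $t^2$, the threefold $X_t$ contains the plane $x+ta=y=0$, so
every line of $S$ deforms with $X_t$ to first order. At $\xi^1$,
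however, $\varepsilon(t)$ vanishes to order exactly two, so
\eqref{a:smooth} holds. For small $t\ne0$, the lines of $S$ therefore
give a scheme of length $\binom{14}{2}=91$ of geometrically rigid lines
in $X_t$.

\end{document}
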